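# The uniform error bound for kriging without chaining or Gaussian concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Tuo and Wu proved that the maximal error of kriging with a possibly misspecified kernel is of order at most $P\log^{1/2}(e/P)$, with a Gaussian tail, where $P$ is the supremum of the power function. We give a short self-contained proof. Its main step is one application of the Cauchy–Schwarz inequality, which shows that a finite extremal constant $w$ satisfies $w^2\le cw$. The proof uses no chaining, entropy integral, Gaussian concentration or Gaussian comparison theorem. It keeps the exact tail of the original theorem, gives an explicit constant, and does not need the design to be dense.

## 1. The theorem

Let $Z$ be a centred Gaussian process on $\mathbb R^d$ with covariance $\sigma^2\Psi(x-y)$. It is observed at distinct points $x_1,\dots,x_n$ of a set $\Omega$ and predicted using a possibly different kernel $\Phi$. Both kernels are continuous, integrable and positive definite, with $\Psi(0)=\Phi(0)=1$. Their Fourier transforms are therefore nonnegative and integrable, and
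$$\Phi(x)=(2\pi)^{-d}\int e^{i\omega\cdot x}\,\tilde\Phi(\omega)\,d\omega,$$
and likewise for $\Psi$. We assume Condition 1 of [WTW]: for some $\alpha\in(0,1]$ and $0<A_1<\infty$,
$$\tilde\Psi\le A_1^2\,\tilde\Phi,\qquad A_0:=\int\|\omega\|_2^\alpha\,\tilde\Phi(\omega)\,d\omega<\infty. \tag{1}$$

Put $\mathbf K=(\Phi(x_j-x_k))_{j,k}$, $\mathbf r(x)=(\Phi(x-x_j))_j$ and $\lambda(x)=\mathbf K^{-1}\mathbf r(x)$. The kriging error $g$ and the power function $P(x)\ge0$ are given by
$$g(x)=Z(x)-\sum_j\lambda_j(x)Z(x_j),\qquad P(x)^2=1-\mathbf r(x)^T\mathbf K^{-1}\mathbf r(x).$$
Write $P=\sup_{x\in\Omega}P(x)\le1$.

As in [WTW], suprema refer to a separable version of $Z$ on $\Omega$. Since the predictor is continuous, $\sup_\Omega|g|$ is almost surely a supremum over a fixed countable set. If $P=0$, this supremum vanishes almost surely by (4) below, so we assume $P>0$. Cubes are axis-parallel, and $|x|_\infty=\max_i|x^{(i)}|$.

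**Theorem.** *Assume (1), and let $\Omega$ lie in a cube of side $D>0$. Put*
$$q=\frac{2d}{\alpha},\qquad B=e\,\lceil4^{1/\alpha}\rceil^d\,(1+DA_0^{1/\alpha})^d,\qquad \kappa=2\log B+4q,\qquad K=\kappa A_1.$$
*Then, for every design and every $u>0$,*
$$\mathbb P\Big(\sup_{x\in\Omega}|g(x)|>K\sigma P\log^{1/2}(e/P)+u\Big)\le2\exp\Big(-\frac{u^2}{2A_1^2\sigma^2P^2}\Big). \tag{2}$$

This is Theorem 1 of [WTW], with $K$ depending only on $\Omega,\alpha,A_0,A_1$ as there, and with the hypothesis $P\le C$ removed.

Boundedness of $\Omega$ is implicit in [WTW], whose constants involve its diameter, and assuming it loses nothing. Indeed, $\Phi$ vanishes at infinity by the Riemann–Lebesgue lemma. An unbounded $\Omega$ therefore has $P=1$, and the original statement is then vacuous with $C=1/2$.

## 2. Previous proofs and what is new

**The original proof.** Wang, Tuo and Wu [WTW, Appendix A] bound the increments of $g$ by applying reproducing kernel interpolation estimates to three auxiliary functions. They then estimate covering numbers and an entropy integral. Finally they invoke Dudley's entropy theorem and the Borell–Tsirelson–Ibragimov–Sudakov (Borell–TIS) inequality [AT, Theorems 1.3.3 and 2.1.1].

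**Later results.** Tuo and Wang treated oversmoothed kernels of Matérn type [TW1]. For $\Phi=\Psi$ and $\alpha=1$, they also gave a bound in terms of the local value $P(x)$ [TW2]. Winkle, Steinwart and Haasdonk [WSH] gave a different method for correctly specified models. It applies in general Banach spaces, but does not recover the rate in (2) for Matérn kernels.

**The simplest route known to me.** The first part of the original proof can be shortened by a standard observation: kriging is an orthogonal projection, so it contracts increments. One must still pass from increments to a supremum. Recent work on Gaussian process regression does this in one of two ways.

- Apply Dudley's theorem and Borell–TIS, as in [S, Lemma 19].
- Chain by hand, as in [TS, Lemma 7]. This means choosing a base grid, allotting failure probabilities to all finer grids, and summing the resulting series.

Quoting a tail bound for Hölder fields, such as Piterbarg's inequality [P, Theorem 8.1], moves this work into the citation.

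**What is new.** We keep the projection and replace everything after it by the Lemma in Step 2 and Markov's inequality.

| Task | [WTW] | Streamlined standard route | This paper |
|---|---|---|---|
| Increments of $g$ | Interpolation estimates | Projection | Projection |
| Uniformity in $x$ | Dudley's theorem, entropy integral | The same, or chaining by hand | Cauchy–Schwarz, once |
| Tail bound | Borell–TIS | Borell–TIS, or union bounds at all scales | Markov's inequality |

The only facts about Gaussian vectors that we use are the formula for the standard normal density and that every centred Gaussian vector is, in law, a linear image of a standard one. No theorem about suprema is assumed.

**Credit.** The functional $W$ in Step 2 is the Gaussian form of the Wills functional, studied by Tsirelson [T] and Vitale [V]. Applying Markov's inequality to it to get a tail bound is Vitale's idea. Its subadditivity and translation invariance are known; see Mourtada [M] and Dospolova, Germanskov and Zaporozhets [DGZ]. Subadditivity over small cubes is also familiar from the theory of Pickands constants [P].

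The upper bounds on $W$ in [V, M, DGZ] are stated in terms of global or local expected suprema, which must then be estimated. Here we bound $W$ in terms of itself, in the spirit of induction on scales in analysis. To my knowledge this proof of the Lemma is new. I claim no novelty for the polynomial growth that the Lemma asserts, or for the Piterbarg-type inequality (8) that follows from it.

## 3. Proof of the theorem

### Step 1. Kriging is a projection

Let $G_x=g(x)/(A_1\sigma P)$. We show that, for $x,y\in\Omega$,
$$\mathbb EG_x^2\le1,\qquad \mathbb E(G_x-G_y)^2\le A_0P^{-2}|x-y|_\infty^\alpha. \tag{3}$$

Work in the complex space $L^2\big((2\pi)^{-d}\tilde\Phi(\omega)\,d\omega\big)$, with norm $\|\cdot\|$. The functions $\chi_x(\omega)=e^{i\omega\cdot x}$ satisfy $\langle\chi_x,\chi_y\rangle=\Phi(x-y)$. By (1), every finite real linear combination obeys
$$\mathbb E\Big(\sum_kc_kZ(y_k)\Big)^2=\frac{\sigma^2}{(2\pi)^d}\int\Big|\sum_kc_k\chi_{y_k}\Big|^2\tilde\Psi\,d\omega\le A_1^2\sigma^2\Big\|\sum_kc_k\chi_{y_k}\Big\|^2. \tag{4}$$

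The equation $\mathbf K\lambda(x)=\mathbf r(x)$ says that $\chi_x-\sum_j\lambda_j(x)\chi_{x_j}$ is orthogonal to each $\chi_{x_k}$. This vector is therefore $R\chi_x$, where $R$ is the orthogonal projection onto $\{\chi_{x_1},\dots,\chi_{x_n}\}^\perp$. Moreover,
$$\|R\chi_x\|^2=\langle R\chi_x,\chi_x\rangle=P(x)^2.$$
Applying (4) to $g(x)$ gives the first half of (3).

Applying (4) to $g(x)-g(y)$ gives the second half:
$$P^2\,\mathbb E(G_x-G_y)^2\le\|R(\chi_x-\chi_y)\|^2\le\|\chi_x-\chi_y\|^2\le\frac{4d^{\alpha/2}}{(2\pi)^d}A_0|x-y|_\infty^\alpha\le A_0|x-y|_\infty^\alpha.$$
Here we used $|e^{is}-1|^2\le\min(4,s^2)\le4|s|^\alpha$ with $s=\omega\cdot(x-y)$, and $|s|\le\sqrt d\,\|\omega\|_2|x-y|_\infty$.

### Step 2. An exponential moment that bounds itself

For a centred Gaussian vector $Y=(Y_x)_{x\in T}$ with a finite nonempty index set, define
$$W(Y)=\mathbb E\max_{x\in T}\exp\big(Y_x-\tfrac12\mathbb EY_x^2\big).$$
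It has two elementary properties.

**(a)** *If $T=T_1\cup\dots\cup T_k$ with each $T_j$ nonempty, then $W(Y)\le\sum_jW(Y|_{T_j})$. Also $1\le W(Y)\le|T|$.*

Indeed, a maximum of positive terms is at most their sum, and each exponential has mean one.

**(b)** *For any $y\in T$, the value of $W$ is unchanged when every $Y_x$ is replaced by $Y_x-Y_y$.*

To see this, write $Y_x=b_x\cdot\xi$ in law, where $\xi$ is a standard normal vector with density $\varphi$. Since $\varphi(z)\exp(b\cdot z-\frac12\|b\|_2^2)=\varphi(z-b)$, we have
$$W(Y)=\int\max_{x\in T}\varphi(z-b_x)\,dz.$$
This integral does not change when all the $b_x$ are shifted by $-b_y$.

For $L>0$, call $Y$ *$L$-regular* if $T$ lies in a cube in $\mathbb R^d$, of some side $s>0$, such that
$$\mathbb E(Y_x-Y_y)^2\le\big(L\,|x-y|_\infty/s\big)^\alpha\qquad\text{for all }x,y\in T.$$

**Lemma.** *If $Y$ is $L$-regular, then*
$$W(Y)\le e\,\lceil4^{1/\alpha}\rceil^d\,\lceil L\rceil^d. \tag{5}$$

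*Proof.* Fix $N\ge1$ and consider only vectors with at most $N$ coordinates. Let $w$ be the supremum of $W$ over the $1$-regular ones. By (a), $1\le w\le N$.

If $Y$ is $L$-regular, cut its cube into $\lceil L\rceil^d$ equal subcubes. The restriction of $Y$ to each subcube that meets $T$ is $1$-regular, so (a) gives
$$W(Y)\le\lceil L\rceil^d\,w. \tag{6}$$

It remains to bound $w$. Let $Y$ be $1$-regular, fix $y\in T$, and put $H_x=Y_x-Y_y$. Then $\mathbb EH_x^2\le1$, and $2H$ is $4^{1/\alpha}$-regular. By (b), Cauchy–Schwarz and (6),
$$
\begin{aligned}
W(Y)^2=W(H)^2&\le\mathbb E\max_x\exp\big(2H_x-\mathbb EH_x^2\big)\\
&\le e\;\mathbb E\max_x\exp\big(2H_x-2\,\mathbb EH_x^2\big)\\
&=e\,W(2H)\le e\,\lceil4^{1/\alpha}\rceil^d\,w.
\end{aligned} \tag{7}
$$
Taking the supremum over $Y$ gives $w^2\le e\lceil4^{1/\alpha}\rceil^dw$. Since $w$ is finite and positive, $w\le e\lceil4^{1/\alpha}\rceil^d$. This bound does not depend on $N$, so (6) proves (5). ∎

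### Step 3. Markov's inequality

Let $t\ge1$, and restrict $G$ to a finite nonempty set $T\subset\Omega$. By (3), $tG$ is $L$-regular with $L=DA_0^{1/\alpha}(t/P)^{2/\alpha}$. Since $t/P\ge1$,
$$\lceil L\rceil\le(1+DA_0^{1/\alpha})(t/P)^{2/\alpha},$$
and the Lemma gives $W(tG)\le B(t/P)^q$.

If $G_x>t$, then $tG_x-\frac12\mathbb E(tG_x)^2>t^2/2$, because $\mathbb EG_x^2\le1$. Markov's inequality therefore gives
$$\mathbb P\big(\max_{x\in T}G_x>t\big)\le W(tG)\,e^{-t^2/2}.$$
The same holds for $-G$. Letting $T$ increase to the countable set that determines the supremum, we obtain
$$\mathbb P\Big(\sup_{x\in\Omega}|G_x|>t\Big)\le2B\,(t/P)^q\,e^{-t^2/2}\qquad(t\ge1). \tag{8}$$

Finally, put $\ell=\log^{1/2}(e/P)$ and take $t=\kappa\ell+v$ with $v>0$. Then $t\ge\ell\ge1$, so each of $1$, $\log t$ and $\log(1/P)$ is at most $\ell t$. Hence
$$\log\big(B(t/P)^q\big)\le(\log B+2q)\,\ell t=\tfrac12(t-v)\,t\le\tfrac12(t^2-v^2).$$
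Substituting this into (8) gives
$$\mathbb P\Big(\sup_{x\in\Omega}|G_x|>\kappa\log^{1/2}(e/P)+v\Big)\le2e^{-v^2/2}. \tag{9}$$
With $v=u/(A_1\sigma P)$, this is (2). The theorem is proved. ∎

## 4. A by-product: the local bound

The same argument gives a bound of the type in [TW2], now for misspecified kernels and every $\alpha\in(0,1]$. Our constant is not optimized, and it has a worse dependence on $d$ than the one in [TW2]. This section is not needed for the theorem.

**Corollary.** *In the setting of the theorem, let $Z$ have continuous paths, and let $v>0$. With probability at least $1-2e^{-v^2/2}$,*
$$|g(x)|\le A_1\sigma P(x)\Big(2\kappa\log^{1/2}\frac e{P(x)}+v\Big)\qquad\text{for all }x\in\Omega,$$
*where the right side is read as $0$ when $P(x)=0$.*

*Proof.* By (4) and continuity, $g$ almost surely vanishes on all of $\{x\in\Omega:P(x)=0\}$. The rest of $\Omega$ is the union of the sets
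$$\Omega_k=\{x\in\Omega:e^{-k}<P(x)\le e^{1-k}\},\qquad k\ge1.$$
On $\Omega_k$ put $G'_x=g(x)/(A_1\sigma P(x))$. In (4), this process corresponds to the unit vectors $R\chi_x/\|R\chi_x\|$. For nonzero vectors $a,b$, the triangle inequality gives
$$\Big\|\frac a{\|a\|}-\frac b{\|b\|}\Big\|\le\frac{2\|a-b\|}{\|a\|}.$$
So Step 1 shows that $G'$ satisfies (3) on $\Omega_k$, with $e^{-k-1}$ in place of $P$.

Step 3 used only (3), separability and $0<P\le1$. Thus (9) applies to each nonempty $\Omega_k$ and gives
$$\mathbb P\Big(\sup_{\Omega_k}|G'|>\kappa\sqrt{k+2}+\sqrt{2k}+v\Big)\le2e^{-k}e^{-v^2/2}.$$
These probabilities sum to less than $2e^{-v^2/2}$. Since $\kappa\ge8$, we have $\kappa\sqrt{k+2}+\sqrt{2k}\le2\kappa\sqrt k$. Finally, $k\le\log(e/P(x))$ on $\Omega_k$. ∎
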